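\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\mmse}{mmse}
\newcommand{\Norm}{\mathcal N}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Ev}{\mathbf E}
\newcommand{\Gv}{\mathbf G}
\newcommand{\Sv}{\mathbf S}
\newcommand{\Xv}{\mathbf X}
\newcommand{\Yv}{\mathbf Y}
\newcommand{\Zv}{\mathbf Z}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{The Rate Distortion Function of Centralized Lossy Averaging in Large Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $m$ nodes observes an independent white Gaussian source, and every node must estimate the average to within mean squared error $\delta/m$. We consider protocols in which a cluster head repeatedly collects messages and returns common feedback, with arbitrary codes and block lengths. The limit of the optimal per-node rate as $m\to\infty$ is found in closed form for every $\delta$. The optimal protocol uses feedback to confine communication to a shrinking sequence of subspaces. The converse allows any $o(m^{1/5})$ number of exchanges. We also show that protocols built from Gaussian test channels need a strictly larger rate on every large network, even with Wyner--Ziv coding, relaying and unlimited interaction. Consequently, on large star and complete networks, Gaussian codes fail to achieve the network rate distortion function of Su and El Gamal for every $\delta\in(0,1)$.
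\end{abstract}

\section{Introduction}

Computing an average over a network is the basic instance of consensus~\cite{Boyd} and a central step in distributed learning~\cite{Suresh}. Su and El Gamal~\cite{SE} cast it as a lossy source coding problem and determined the network rate distortion function $R^*(D)$ for two nodes. For large networks, their cutset bound and their centralized protocol are a factor of two or more apart. They also left open whether Gaussian codes are optimal and whether additional rounds can save bits.

We determine the rate distortion function of centralized averaging, with common feedback, in the large network limit. The natural guess is that the cluster head should collect Gaussian descriptions, add them, and distribute a Gaussian description of the sum. We show that this is optimal when there is one exchange of messages, and that further exchanges strictly lower the rate at every distortion. The optimal curve is given in~\eqref{eq-r}. It is an upper bound on the unrestricted $R^*(D)$ that no Gaussian protocol attains. We do not prove a matching converse for unrestricted protocols.

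Section~\ref{sec-def} gives the definitions and lists the results, and Section~\ref{sec-prev} discusses earlier work. Sections~\ref{sec-upper} and~\ref{sec-lower} contain the protocol and the converse. Section~\ref{sec-gauss} treats Gaussian protocols on arbitrary networks.

Logarithms are natural. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Frobenius norms, so $\|A\|_1\le\sqrt n\|A\|_2$ for $n\times n$ matrices. Scalar functions act on symmetric matrices through their eigenvalues. The quadratic Wasserstein distance is $\Wc_2$, and $\mmse(\Xv|\Gc)=\E\|\Xv-\E(\Xv|\Gc)\|^2$.

\section{Definitions and Summary of Results}
\label{sec-def}

We use the model of~\cite{SE}. Node $i\in[1:m]$ holds $\Xv_i\sim\Norm(0,I_n)$, and these vectors are independent. Nodes send noiseless messages over the edges of a graph. The per-node rate $R$ is the total message length divided by $mn$. The distortion $D$ is the per-letter mean squared error in estimating the average, averaged over the nodes. The least rate that achieves $D$ as $n\to\infty$ is $R^*(D)$. We write $\delta=mD$, which is the distortion in estimating $\Sv=m^{-1/2}\sum_i\Xv_i$.

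\medskip
\noindent{\em Centralized protocols}: Suppose that one node, the {\em head}, is adjacent to all the others. A centralized protocol consists of $J$ {\em exchanges}. In exchange $j$:
\begin{enumerate}
\item Every other node $i$ sends the head an index $W_{ij}$, which is a function of $(\Xv_i,U_1,\ldots,U_{j-1})$.
\item The head sends every other node an index $U_j$, which is a function of its source and of all indices it has received.
\end{enumerate}
The index $U_j$ is charged once for each recipient. In the last exchange, different nodes may be sent different indices. The functions are otherwise arbitrary. Let $R_J^*(D)$ be the rate distortion function of this class, so that $R^*(D)\le R^*_J(D)$. The star protocol of~\cite{SE} has $J=1$.

\medskip
\noindent{\em Gaussian protocols}: On an arbitrary graph, a Gaussian protocol is specified by finitely many single-letter descriptions $M_1,M_2,\ldots$. Each $M_t$ is a linear function of what its originator knows, plus an independent nondegenerate Gaussian noise $Z_t$. It is delivered to at least one other node, directly or through relays. A node that acquires $M_t$ while knowing $\mathcal V$ is charged the Wyner--Ziv rate $h(M_t|\mathcal V)-h(Z_t)$. Time sharing is allowed. Let $R^*_{\rm G}(D)$ be the resulting rate distortion function. The class contains the star, weighted-sum and gossip protocols of~\cite{SE}, with or without side information.

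\medskip
\noindent{\em The limiting curves}: Let $\cot\theta_0\approx1.793$ be the positive root of $u=\log(1+u+u^2)$. For $0<\theta\le\theta_0$, define $r(\delta)$ parametrically by
\begin{equation}
\label{eq-r}
\delta=1-\frac{e^{-\theta}}{\cos\theta\,(1+\sin\theta\cos\theta)},\qquad
r(\delta)=\frac12\tan\theta+\frac12\log\left(1+\cot\theta+\cot^2\theta\right).
\end{equation}
This covers $0<\delta\le\delta_0\approx0.517$. On $[\delta_0,1]$, let $r$ be linear with $r(1)=0$.

Let $r_{\rm G}$ be the lower convex envelope of $-\log(1-\sqrt{1-\delta})$ on $(0,1]$, extended by zero for $\delta>1$. It equals that expression for $\delta\le\delta_{\rm G}\approx0.488$ and is linear on $[\delta_{\rm G},1]$.

The proofs use the following functions of $\theta\in(0,\pi/4)$:
\begin{equation}
\label{eq-par}
\begin{gathered}
\tau=\tan\theta,\quad p=e^\theta\cos\theta,\quad z=1+\tau+\frac1\tau,\quad
k=p(1+\tau),\quad \sigma=\frac p\tau,\quad s=\frac p{1+\tau},\\
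c=k+\sigma=pz,\qquad f=c-\frac1\tau-\log(p\tau).
\end{gathered}
\end{equation}
Since $dp/d\theta=p(1-\tau)$ and $dc/d\theta=-p(1-\tau)/\tau^2$, the function $c$ decreases from $\infty$ to $c_{\min}\approx4.65$. We therefore regard all of these as functions of $c$. Let $\lambda_0\approx4.867$ be the value of $c$ at $\theta_0$, and let $F(c)=f(c)+\log c$.

\medskip
\begin{lemma}
\label{lm-calc}
We have $f'(c)=1-1/p$. For $0<\delta<1$,
\[
2r(\delta)=\max_{\lambda\ge\lambda_0}\left(F(\lambda)-\lambda\delta\right)
\qquad\text{and}\qquad r(\delta)<r_{\rm G}(\delta).
\]
\end{lemma}
\medskip

\begin{IEEEproof}
The first claim follows from $d(f-c)/d\theta=(1-\tau)/\tau^2$. Hence $F'(c)=1-1/p+1/c$. This decreases in $c$ and equals the $\delta$ in~\eqref{eq-r}. Also $F=c-1/\tau+\log(z/\tau)$, so $F-cF'=\tau+\log(z/\tau)$ and $F(\lambda_0)=\lambda_0$. This proves the formula for $2r$.

Let $w=\sin\theta\cos\theta$ and $y=\sqrt{1-\delta}=(p(1+w))^{-1/2}$. On the curve~\eqref{eq-r}, $2r$ has slope $-c=-1/(y^2w)$, while $-2\log(1-y)$ has slope $-1/(y(1-y))$. The former is steeper exactly when $p>1+w$. This holds because $p-1-w$ vanishes at $\theta=0$ and has derivative $(\cos\theta-\sin\theta)(e^\theta-\cos\theta-\sin\theta)>0$. The difference between the two curves tends to zero as $\delta\to0$. Thus $r<r_{\rm G}$ on $(0,\delta_{\rm G}]$, and convexity of $r$ extends this to $(\delta_{\rm G},1)$.
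\end{IEEEproof}

\subsection{Summary of Results}

Fix $0<\delta<1$.
\medskip

\noindent{\em Section~\ref{sec-upper}}: Every network with a spanning star satisfies $R^*(\delta/m)\le r(\delta)$ (Theorem~\ref{thm-upper}).
\medskip

\noindent{\em Section~\ref{sec-lower}}: If $J\to\infty$ and $J=o(m^{1/5})$, then
\[
\lim_{m\to\infty}R_J^*(\delta/m)=r(\delta),\qquad\text{whereas}\qquad
\lim_{m\to\infty}R_1^*(\delta/m)=r_{\rm G}(\delta)>r(\delta).
\]
This is our main result (Theorem~\ref{thm-main}). As in~\cite{SE}, the block length tends to infinity first.
\medskip

\noindent{\em Section~\ref{sec-gauss}}: Every network satisfies $R^*_{\rm G}(\delta/m)\ge r_{\rm G}(\delta)-o(1)$ (Theorem~\ref{thm-gauss}). Hence Gaussian codes are suboptimal on all large networks with a spanning star (Corollary~\ref{cor}).
\medskip

The table compares the limiting rates, in nats.
\begin{center}
\begin{tabular}{l|cccc}
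$\delta$ & 0.1 & 0.3 & 0.5 & 0.9\\ \hline
Cutset bound~\cite{SE} & 1.151 & 0.602 & 0.347 & 0.053\\
$r(\delta)$ & 2.9695 & 1.809 & 1.217 & 0.243\\
$r_{\rm G}(\delta)$ & 2.9697 & 1.812 & 1.228 & 0.246\\
Star bound~\cite{SE} with time sharing & 2.996 & 1.897 & 1.339 & 0.268
\end{tabular}
\end{center}
For centralized protocols, then, most of the gap in~\cite{SE} lies in the lower bound. Numerically, the loss from using Gaussian codes is below one percent.

\section{Relationship to Previous Work}
\label{sec-prev}

The closest work is~\cite{SE}, whose bounds for a large star are $\frac12\log(1/\delta)$ and $\log(2/\delta)$. Cuff, Su and El Gamal~\cite{CSE} studied the addition and recompression of Gaussian descriptions in a cascade. Yang, Grover and Kar~\cite{YGK} used the accumulation of distortion to improve on cutset bounds for trees. Their bounds are aimed at a fixed tree with $D\to0$, whereas we fix $mD$ and let $m$ grow. For exact sums over finite fields, Zhou and Sun~\cite{ZS} give bounds within a factor of two on several topologies.

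Interactive lossy source coding goes back to Kaspi~\cite{Kaspi}. Ma and Ishwar showed that interaction can lower the rate for discrete sources~\cite{MI1}, and characterized the infinite-message limit by convexity conditions~\cite{MI2}. Our potential function is in that spirit. For linear functions of Gaussian sources at two nodes, interaction brings no gain~\cite{SE,RE}.

The converse borrows several ideas. Lemma~\ref{lm-reg} is a variant of the low-information decompositions of Eldan~\cite{Eldan} and of El Alaoui and Montanari~\cite{EM}. Lemma~\ref{lm-clt} uses a Gaussian coupling with strongly log-concave conditional laws, following Hua, Song and Tudose~\cite{HST}, and the martingale embedding of Eldan, Mikulincer and Zhai~\cite{EMZ}. Inequality~\eqref{eq-down} rests on the worst additive noise argument~\cite{DC}. The counting step in Theorem~\ref{thm-gauss} is that of Shearer's lemma~\cite{CGFS}.

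\section{Upper Bound on $R^*(D)$}
\label{sec-upper}

Once the head has a coarse estimate of the sum, it can name a subspace on which that estimate is unusually small. This message serves two purposes. It describes the sum, because zero is now a good reconstruction on that subspace. It also allows the other nodes to stop describing their sources there.

\medskip
\begin{theorem}
\label{thm-upper}
For every $0<\delta<1$ and $\epsilon>0$, there is a $J$ such that $R_J^*(\delta/m)\le r(\delta)+\epsilon$ for all $m$. Moreover, $R^*_1(\delta/m)\le r_{\rm G}(\delta)$.
\end{theorem}
\medskip

\begin{IEEEproof}
Fix $\lambda\ge\lambda_0$ and scale the sources to power $\lambda$, so that the distortion of $\Sv$ becomes $\lambda\delta$. The head treats its own source as the other nodes do, at no cost. We say that the network is in state $(q,k,\sigma)$ if the following hold.
\begin{itemize}
\item The nodes share a subspace $\Ac$ of dimension $d=(q+o(1))n$.
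\item Node $i$ holds $\Ev_i\in\Ac$, the head also holds $\Yv\in\Ac$, and the projection of $\Sv$ on $\Ac$ is $\Yv+m^{-1/2}\sum_i\Ev_i$.
\item The Gram matrix of $(\Yv,\Ev_1,\ldots,\Ev_m)$, divided by $d$, tends in probability to ${\rm diag}(\sigma,k,\ldots,k)$ as $n\to\infty$.
\end{itemize}
The initial state is $(1,\lambda,0)$.

In each operation below, the sender scans its own list of independent uniformly random candidates and sends the index of the first acceptable one. If the acceptance probability is $e^{-n\rho+o(n)}$, then rate $\rho+o(1)$ suffices. The chosen candidate is invariant in law under the orthogonal maps of $\Ac$ that fix the sender's vector. To compute acceptance probabilities, recall that a random $l$-dimensional subspace captures a ${\rm Beta}(l/2,(d-l)/2)$ fraction of a vector's energy. All tolerances tend to zero slowly.

{\em Refine}, for $k'<k$. Node $i$ sends a point $\Yv_i\in\Ac$ of squared norm $d(k-k')$ such that $\|\Ev_i-\Yv_i\|^2\approx dk'$. The rate is $\frac q2\log(k/k')$. Replace $\Ev_i$ by $\Ev_i-\Yv_i$ and $\Yv$ by $\Yv+m^{-1/2}\sum_i\Yv_i$. The components of the $\Yv_i$ orthogonal to the old $\Ev_i$ are independent and isotropic. They are therefore asymptotically orthogonal to each other and to all earlier vectors. The new state is $(q,k',\sigma+k-k')$.

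{\em Prune}, for $s<\sigma<\sigma'$. Let $w=(\sigma-s)/(\sigma'-s)$. The head sends a subspace $\Ac'\subset\Ac$ of dimension $\lfloor wd\rfloor$ that captures a fraction $\approx w\sigma'/\sigma$ of the energy of $\Yv$. The rate is
\[
\frac q2\left(\log\sigma-w\log\sigma'-(1-w)\log s\right).
\]
All vectors are projected on $\Ac'$. The $\Ev_i$ are asymptotically orthogonal to $\Yv$. By invariance, their energies split in the proportion $w:1-w$, and asymptotic orthogonality persists in both parts. The new state is $(wq,k,\sigma')$. The discarded component of $\Sv$ is estimated by zero, which adds $q(1-w)(k+s)$ to the distortion.

{\em Finish}, for $s<\sigma$. The head describes $\Yv$ with error $s$ per dimension, as in Refine, at rate $\frac q2\log(\sigma/s)$. All nodes output this description, which adds $q(k+s)$ to the distortion.

The output has norm $O(\sqrt n)$, so the distortion also converges in expectation, and some fixed choice of lists does as well.

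One Refine followed by Finish gives, at unit power, $R\le\frac12\log\frac{1-k}{ks}$ and $\delta=k+s$. Since
\begin{equation}
\label{eq-one}
\min_{0<k<\delta}\frac12\log\frac{1-k}{k(\delta-k)}=-\log(1-\sqrt{1-\delta}),
\end{equation}
time sharing proves the second claim.

For the first claim, let $c_j=\lambda+(j-1)h$ for $j\in[1:J]$, and let $k_j,\sigma_j,s_j$ be the values of~\eqref{eq-par} at $c_j$. The $k_j$ decrease. In exchange $j<J$, refine to $k_j$ and prune with $s=s_j$ and $\sigma'=\sigma_j+h$. In exchange $J$, refine to $k_J$ and finish with $s_J$. After the $j$th refinement the state is $(q_j,k_j,\sigma_j)$, where $q_1=1$ and $q_{j+1}=w_jq_j$. Write $b=k+s-\log(ks)$. Summing the refinement rates by parts gives
\begin{equation}
\label{eq-cost}
2R+\lambda\delta\le\log\lambda+\sum_{j<J}q_j\left[\log\sigma_j-w_j\log(\sigma_j+h)+(1-w_j)b_j\right]+q_J\left[\log\sigma_J+b_J\right].
\end{equation}
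By~\eqref{eq-par} and Lemma~\ref{lm-calc},
\[
f(c)-\log\sigma=b+(1-1/s)(\sigma-s),\qquad f'(c)-1/\sigma=1-1/s.
\]
Hence $f(c+h)-\log(\sigma+h)=b+(1-1/s)(\sigma+h-s)+O(h^2)$, uniformly for bounded $c\ge\lambda$. The $j$th bracket in~\eqref{eq-cost} is therefore $f(c_j)-w_jf(c_{j+1})+O(h^2)$, and the last bracket is $f(c_J)+(1/s_J-1)(\sigma_J-s_J)$. The sum telescopes.

Let $h\to0$ with $c_J$ fixed, and then let $c_J\to\infty$. As $\theta\to0$ we have $s=1+O(\theta^2)$ and $\sigma=O(1/\theta)$, so the right side of~\eqref{eq-cost} tends to $F(\lambda)$. For $\lambda<\lambda_0$, the zero-rate protocol gives $2R+\lambda\delta\le\lambda$. None of these bounds depends on $m$. Time sharing, convex duality and Lemma~\ref{lm-calc} complete the proof.
\end{IEEEproof}
\medskip

\noindent{\em Remark}: The proof uses only the limiting Gram matrix of the sources. The theorem thus holds for any independent zero-mean i.i.d.\ sources of unit power.

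\section{Lower Bound on $R^*_J(D)$}
\label{sec-lower}

We first solve an idealized problem in which the head's estimate has Gaussian increments with publicly known covariances. We then reduce every centralized protocol to it.

\subsection{Gaussian Increments}

Let $\ell(x)=x-\log x$ for $x\ge1$ and $\ell(x)=1$ for $x\le1$. The function $\ell_\lambda(x)=\ell(\lambda x)+\log\lambda$ is $\lambda$-Lipschitz, and is at most $\lambda x-\log x$ for $x>0$.

\medskip
\begin{proposition}
\label{prop}
Let $\Gc_j=\Gc_{j-1}\vee\sigma(U_j)$ for $j\in[1:J]$, where each $U_j$ takes finitely many values. Let $\Delta_j\succeq0$ be bounded and $\Gc_{j-1}$-measurable. Suppose that $\Gv_j\sim\Norm(0,\Delta_j)$ given $\Gc_{j-1}$ and $\Gv_1,\ldots,\Gv_{j-1}$. Then, for $\lambda\ge\lambda_0$,
\begin{equation}
\label{eq-prop}
2\sum_jH(U_j|\Gc_{j-1})+\lambda\mmse\Big(\sum_j\Gv_j\Big|\Gc_J\Big)+\E\tr\ell_\lambda\Big(I-\sum_j\Delta_j\Big)\ge nF(\lambda).
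\end{equation}
\end{proposition}
\medskip

The difficulty is that the $\Delta_j$ are adaptive and need not commute. We handle this with the following property of $f$, which is proved in the Appendix.

\medskip
\begin{lemma}
\label{lm-pick}
There is a probability measure $\rho$ with compact support in $(-\infty,c_{\min}]$ such that $f'(c)=\int(c-y)^{-1}d\rho(y)$.
\end{lemma}
\medskip

\begin{lemma}
\label{lm-pot}
Fix $\lambda\ge\lambda_0$, $0<\alpha<1$ and a sufficiently small $\eta>0$. There is a function $\Psi(K,C)$ of symmetric matrices $K\preceq\lambda I$ and $C\succ K$ such that:
\begin{itemize}[\IEEEsetlabelwidth{(iii)}]
\item[(i)] $\Psi(K,C)-\log\det(C-K)$ is convex and nonincreasing in $C$;
\item[(ii)] $\Psi(K,C)$ is nonincreasing in $K$;
\item[(iii)] $\Psi(\lambda I,(\lambda+\eta)I)\ge\alpha nf(\lambda+\eta)$;
\item[(iv)] $\Psi(K,C)\le\tr(C-K)+\tr\ell(K)+(1-\alpha)\|K\|_1$.
\end{itemize}
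\end{lemma}
\medskip

\begin{IEEEproof}
For $B\succeq(\lambda+\eta)I$, let $P=(B-K)^{-1}$, $Q_y=(B-yI)^{-1}$ and $\phi_K(B)=\alpha\tr f(B)-\log\det(B-K)$. By Lemma~\ref{lm-pick}, the Hessian of $\phi_K$ in a symmetric direction $X$ is
\begin{equation}
\label{eq-hess}
\tr(PXPX)-\alpha\int\tr(Q_yXQ_yX)\,d\rho.
\end{equation}
Call $B$ {\em admissible} for $K$ if this form is nonnegative. Large multiples of $I$ are admissible because $\alpha<1$. With $\Sigma=C-K$, define
\begin{align*}
L(K,B)&=\phi_K(B)+\tr[\nabla\phi_K(B)(C-B)]+\log\det\Sigma\\
&=\alpha\tr[f(B)+f'(B)(C-B)]+\log\det(P\Sigma)-\tr(P\Sigma)+n.
\end{align*}
Let $\Psi(K,C)$ be the supremum of $L$ over admissible $B$. Since $f(c)=\log c+O(1)$ and $cf'(c)=O(1)$, we have $L\le-(1-\alpha)\log\det B+O(1)$, locally uniformly in $(K,C)$. Admissibility is a closed condition. Hence the supremum is attained and $\Psi$ is upper semicontinuous.

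(i) Taking $X=vv^T$ in~\eqref{eq-hess} and applying Jensen's inequality shows that an admissible $B$ satisfies
\begin{equation}
\label{eq-P}
\sqrt\alpha\,f'(B)\preceq P.
\end{equation}
So $\nabla\phi_K(B)=\alpha f'(B)-P\preceq0$, and $\Psi-\log\det\Sigma$ is a supremum of nonincreasing affine functions of $C$.

(ii) Fix $\Delta\succeq0$ and a maximizer $B$ for $(K,C)$. It suffices to show that
\begin{equation}
\label{eq-dini}
\Psi(K-h\Delta,C)\ge\Psi(K,C)-O(h^2)\quad\text{as }h\downarrow0,
\end{equation}
because an upper semicontinuous function with nonnegative lower right derivatives is nondecreasing. At $h=0$,
\[
\frac d{dh}L(K-h\Delta,B)=\tr\left[\Delta(\Sigma^{-1}-P)\Sigma(\Sigma^{-1}-P)\right]\ge0.
\]
This proves~\eqref{eq-dini} if~\eqref{eq-hess} is positive definite, since $B$ then stays admissible.

Otherwise, let $\mathcal K$ be the kernel of~\eqref{eq-hess}. We will move $B$ along $\mathcal K$. In the coordinates $X\mapsto P^{1/2}XP^{1/2}$ and $Q_y\mapsto P^{-1/2}Q_yP^{-1/2}$, the form is $\tr X^2-\tr X\Tc(X)$, where $\Tc(X)=\alpha\int Q_yXQ_y\,d\rho$. So $\mathcal K$ consists of the fixed points of $\Tc$. Also,~\eqref{eq-P} reads $\alpha\int Q_y\,d\rho\preceq\sqrt\alpha I$.

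The map $\Tc$ preserves positivity, so $\tr|X|\Tc(|X|)\ge\tr X\Tc(X)$. Hence $X\in\mathcal K$ implies $|X|\in\mathcal K$. Let $H$ be the sum of $|X|$ over a basis of $\mathcal K$. Then $H\in\mathcal K$, $H\succeq0$, and $\tr(HX^2)>0$ for every nonzero $X\in\mathcal K$.

For such an $X$, expand $\tr[H(Q_y-I)XQ_yX(Q_y-I)]\ge0$, integrate, and use $\Tc(X)=X$. This gives
\[
\alpha\int\tr(Q_yHQ_yXQ_yX)\,d\rho\ge2\tr(HX^2)-\alpha\int\tr(HXQ_yX)\,d\rho\ge(2-\sqrt\alpha)\tr(HX^2).
\]
The derivative of~\eqref{eq-hess} as $B$ moves in direction $H$ is $2\alpha\int\tr(Q_yHQ_yXQ_yX)\,d\rho-2\tr(HX^2)$. It is therefore positive definite on $\mathcal K$.

Return to the original coordinates. For a large constant $a$, the first-order change of~\eqref{eq-hess} along $(K-h\Delta,B+ahH)$ is positive definite on $\mathcal K$. Hence $B+ahH$ is admissible for $K-h\Delta$ when $h>0$ is small. The derivative of $L$ in direction $H$ is $\nabla^2\phi_K(B)[H,C-B]=0$. This proves~\eqref{eq-dini}.

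(iii) Take $B=(\lambda+\eta)I$. It is admissible for small $\eta$ because $P=I/\eta$.

(iv) We have $0\le f'\le1$ and $f-cf'=1+\tau-\log(p\tau)>0$. So replacing $\alpha$ by $1$ lowers $L$ by at most $(1-\alpha)\|K\|_1$. Make this replacement and put $\Pi=I-f'(B)=p(B)^{-1}$. Using $\log\det\Sigma-\tr[(\Pi+P)\Sigma]+n\le-\log\det(\Pi+P)$, we obtain $L\le\tr\Sigma+\Xi(K)$, where
\[
\Xi(K)=\tr[K+f(B)-B+\Pi(B-K)]-\log\det(I+\Pi(B-K)).
\]
Since $\Pi\preceq I$, the function $\Xi$ is nondecreasing. We may therefore replace $K$ by $\max(K,1)$, which leaves $\tr\ell(K)$ unchanged. With $Z=z(B)$ and $M=\Pi^{1/2}K\Pi^{1/2}$, the required bound $\Xi(K)\le\tr K-\log\det K$ becomes
\begin{equation}
\label{eq-static}
\log\det(I+Z-M)+\tr M-\log\det M\ge\tr[I+\tau(B)-\log\tau(B)].
\end{equation}

Minimize the left side over $0\prec M\preceq Z$. Conjugating $Z-M$ by a rotation close to $I$ preserves the constraints and the first two terms. Stationarity of the third term forces $Z-M$ to commute with $M^{-1}$. A minimizer thus commutes with $Z$, and it remains to treat $n=1$.

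On $(0,z]$, the function $\log(1+z-x)+x-\log x$ has its only interior local minimum at $x=1+\tau$, with value $1+\tau-\log\tau$. Its value at $x=z$ exceeds this by $u-\log(1+u+u^2)$, where $u=1/\tau$. That difference is nonnegative because $B\succeq\lambda_0I$ implies $u\ge\cot\theta_0$. This proves~\eqref{eq-static}.
\end{IEEEproof}
\medskip

\begin{IEEEproof}[Proof of Proposition~\ref{prop}]
Let $\Sv_0\sim\Norm(0,\eta I)$ be independent of everything else, and put
\[
\Sv_j=\Sv_0+\sqrt\lambda\sum_{l\le j}\Gv_l,\qquad K_j=\lambda\Big(I-\sum_{l\le j}\Delta_l\Big),\qquad C_j=K_j+\Cov(\Sv_j|\Gc_j).
\]
Then $\Cov(\Sv_j|\Gc_{j-1})=C_{j-1}-K_j$ and $\E(C_j|\Gc_{j-1})\preceq C_{j-1}$.

Let $d_j\ge0$ be the expected divergence of the law of $\Sv_j$ given $\Gc_j$ from the Gaussian with the same mean and covariance. Then $d_0=0$. By data processing, the corresponding divergence for $\Sv_j$ given $\Gc_{j-1}$ is at most $d_{j-1}$. Hence
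\begin{equation}
\label{eq-down}
H(U_j|\Gc_{j-1})\ge h(\Sv_j|\Gc_{j-1})-h(\Sv_j|\Gc_j)\ge\frac12\E\log\frac{\det(C_{j-1}-K_j)}{\det(C_j-K_j)}+d_j-d_{j-1}.
\end{equation}
By parts (ii) and (i) of Lemma~\ref{lm-pot},
\[
\E\Psi(K_{j-1},C_{j-1})\le\E\Psi(K_j,C_{j-1})\le\E\Psi(K_j,C_j)+\E\log\frac{\det(C_{j-1}-K_j)}{\det(C_j-K_j)}.
\]
Sum over $j$, apply parts (iii) and (iv), and let $\alpha\to1$ and $\eta\to0$. Adding $n\log\lambda$ to both sides gives~\eqref{eq-prop}.
\end{IEEEproof}

\subsection{Arbitrary Codes}

Because $n\to\infty$ first, we need a Gaussian approximation that is uniform in the dimension. We obtain it after conditioning on a small amount of extra information. Fix $\Lambda\ge2$. For a law $\mu$ with finite second moment and $\Xv\sim\mu$, define
\[
v(\Xv;V)=\E\|\E(\Xv|V)-\E\Xv\|^2,\qquad g(\mu)=\sup_V\left\{v(\Xv;V)-\Lambda I(\Xv;V)\right\}.
\]

\begin{lemma}
\label{lm-reg}
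\begin{itemize}[\IEEEsetlabelwidth{(iii)}]
\item[(i)] $g(\Norm(0,I))=0$.
\item[(ii)] For every $\zeta>0$, there is a finite-valued $V$ with $\Lambda I(\Xv;V)\le v(\Xv;V)$ whose posteriors $\mu_V$ satisfy $\E g(\mu_V)\le\zeta$.
\item[(iii)] $\tr(\Cov(\Xv)-\Lambda I)_+\le2g(\mu)$.
\end{itemize}
\end{lemma}
\medskip

\begin{IEEEproof}
(i) A law with mean $\mathbf x$ has divergence at least $\|\mathbf x\|^2/2$ from $\Norm(0,I)$.

(ii) By quantization, finite-valued $V$ suffice in the supremum. Choose one whose objective is nonnegative and within $\zeta$ of $g(\mu)$. Both $v$ and $I$ obey the chain rule. Appending a second variable can therefore raise the objective by any amount less than $\E g(\mu_V)$. So $\E g(\mu_V)\le\zeta$.

(iii) Observe each principal component of variance $\kappa>\Lambda$ in independent Gaussian noise of variance $\kappa$. Linear estimation and the Gaussian capacity bound give $g(\mu)\ge\sum(\kappa-\Lambda\log2)/2$.
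\end{IEEEproof}
\medskip

The next lemma is proved in the Appendix.

\medskip
\begin{lemma}
\label{lm-clt}
Let $t>0$. Every centered finite-valued $\Yv\in\mathbb R^n$ has a coupling with some $\Zv\sim\Norm(0,I)$ such that $\Yv'=\Yv-\E(\E(\Yv|\Zv)|\Yv)$ satisfies
\[
I(\Yv;\Zv)\le t\E\|\Yv\|^2,\qquad\E\|\Yv'\|^2\le\E\|\Yv\|^2,\qquad\Cov(\Yv')\preceq I/t.
\]
For independent $\Yv_1,\ldots,\Yv_N$ of this kind,
\[
\Wc_2^2\Big(\sum_i\Yv'_i,\ \Norm\Big(0,\sum_i\Cov(\Yv_i')\Big)\Big)=O\left(nN^{4/5}/t\right),
\]
with an absolute implied constant.
\end{lemma}
\medskip

We also use the Powers--St{\o}rmer inequality $\|A^{1/2}-B^{1/2}\|_2^2\le\|A-B\|_1$ for $A,B\succeq0$~\cite{PS}. It implies $\Wc_2^2(\Norm(0,A),\Norm(0,B))\le\|A-B\|_1$.

\medskip
\begin{theorem}
\label{thm-main}
Let $0<\delta<1$. If $J=J(m)\to\infty$ and $J=o(m^{1/5})$, then $R_J^*(\delta/m)\to r(\delta)$ as $m\to\infty$. Moreover, $R_1^*(\delta/m)\to r_{\rm G}(\delta)$.
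\end{theorem}
\medskip

\begin{IEEEproof}
Theorem~\ref{thm-upper} gives the upper bounds. For the converse, condition on the head's source and label the other nodes $1,\ldots,N$, where $N=m-1$. Let $R_\uparrow$ and $R_\downarrow$ be their average sending and receiving rates. Let $\delta'$ be their average per-letter minimum mean squared error in estimating $N^{-1/2}\sum_{i\le N}\Xv_i$. Then $R=(N/m)(R_\uparrow+R_\downarrow)$, and $\delta'\le(m/N)^2\delta$ on average over the head's source. By Lemma~\ref{lm-calc}, it suffices to show for each $\lambda\ge\lambda_0$ that
\begin{equation}
\label{eq-goal}
2R_\uparrow+2R_\downarrow+\lambda\delta'\ge F(\lambda)-o(1),
\end{equation}
uniformly over codes and block lengths.

Put $t=\Lambda^{-3}$ and $\zeta=tn/J$. Call a quantity {\em negligible} if it is $n(O(1/\Lambda)+o(1))$, where $o(1)$ tends to zero uniformly as $m\to\infty$ with $\Lambda$ fixed.

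{\em Step 1: Auxiliary variables.} After node $i$ sends $W_{ij}$, apply Lemma~\ref{lm-reg}(ii) to the current posterior of $\Xv_i$. Generate the resulting $V_{ij}$ from $\Xv_i$ and a private random seed $\omega_i$. These variables are used only in the analysis.

Let $\Fc_j$ be generated by all $(W_{il},V_{il})$ with $l\le j$. It determines $U_1,\ldots,U_j$. The likelihood factors over the nodes, so the pairs $(\Xv_i,\omega_i)$ are independent given $\Fc_j$. For the same reason, the posterior of $\Xv_i$ depends only on node $i$'s own $W$'s and $V$'s and on $U_1,\ldots,U_{j-1}$. Put
\[
\Yv_{ij}=\E(\Xv_i|\Fc_j)-\E(\Xv_i|\Fc_{j-1}),\qquad K_{ij}=\Cov(\Xv_i|\Fc_j),\qquad\bar K=\frac1N\sum_iK_{iJ}.
\]
Then $\sum_j\E\|\Yv_{ij}\|^2\le n$.

The $V_{ij}$ together remove at most $n$ of the total variance of $\Xv_i$. They therefore add at most $n/\Lambda$ to $I(\Xv_i;\Fc_J)$. Since $I(\Xv_i;\Fc_J)\ge-\frac12\E\log\det K_{iJ}$, concavity gives
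\begin{equation}
\label{eq-up}
2nR_\uparrow\ge-\E\log\det\bar K-2n/\Lambda.
\end{equation}

{\em Step 2: Covariances.} Given $\Fc_{j-1}$, the $\Yv_{ij}$ are independent, centered and finite-valued. Apply Lemma~\ref{lm-clt} conditionally, and let $\Delta_{ij}=\Cov(\Yv'_{ij}|\Fc_{j-1})\preceq I/t$. Under the posterior $\mu$ of $\Xv_i$ given $\Fc_{j-1}$, with $\Zv$ generated from $\Yv_{ij}$,
\[
\E\|\Yv_{ij}-\Yv'_{ij}\|^2\le v(\Xv_i;\Zv)\le\Lambda t\E\|\Yv_{ij}\|^2+g(\mu).
\]
By Lemma~\ref{lm-reg}(i) and (ii),
\begin{equation}
\label{eq-yy}
\sum_j\E\|\Yv_{ij}-\Yv'_{ij}\|^2\le\Lambda tn+J\zeta\le2n/\Lambda^2.
\end{equation}
The law of total covariance gives
\[
\bar K=I-\frac1N\sum_{i,j}\Cov(\Yv_{ij}|\Fc_{j-1})+\frac1N\sum_{i,j}\left(K_{ij}-\E(K_{ij}|\Fc_{j-1})\right).
\]
By~\eqref{eq-yy} and Cauchy--Schwarz, replacing the covariances in the first sum by $\Delta_{ij}$ costs $O(n/\Lambda)$ in expected trace norm.

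In the second sum, split $K_{ij}=\min(K_{ij},\Lambda)+(K_{ij}-\Lambda I)_+$. After centering, the first parts are orthogonal in the Frobenius inner product, so they contribute at most $n\Lambda\sqrt{J/N}$. The second parts contribute at most $4J\zeta$ by Lemma~\ref{lm-reg}(iii). Thus
\begin{equation}
\label{eq-K}
\E\Big\|\bar K-I+\frac1N\sum_{i,j}\Delta_{ij}\Big\|_1\ \text{is negligible.}
\end{equation}

{\em Step 3: Making the covariances public.} Draw $a=\lceil\sqrt N\rceil$ independent uniform nodes $i_1,\ldots,i_a$, and let $A$ be the set they form. Let $\Gc_0$ be generated by these indices and by $(\Xv_i,\omega_i)_{i\in A}$. Let $\Gc_j=\Gc_{j-1}\vee\sigma(U_j)$, where $U_J$ is the last index sent to node $i_1$. Then $\sum_jH(U_j|\Gc_{j-1})\le nR_\downarrow$.

Because the feedback is common, $\Delta_j=a^{-1}\sum_l\Delta_{i_lj}$ is $\Gc_{j-1}$-measurable. The variance bound for a sample mean, and $\sum_j\E\tr\Delta_{ij}\le n$, give
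\begin{equation}
\label{eq-sample}
\sum_j\E\Big\|\Delta_j-\frac1N\sum_i\Delta_{ij}\Big\|_1\le\frac{Jn}{t\sqrt a},\qquad
\frac1N\E\sum_{i\in A}\sum_j\tr\Delta_{ij}\le\frac{an}N.
\end{equation}
Both bounds are $n\cdot o(1)$.

{\em Step 4: Coupling.} Let $\xi_j=N^{-1/2}\sum_{i\notin A}\Yv_{ij}$. Conditioning on $\Gc_0$ in addition to $\Fc_{j-1}$ does not change the joint law of these summands. Given $\Fc_{j-1}\vee\Gc_0$, use fresh randomness to couple $\xi_j$ optimally in $\Wc_2$ with some $\Gv_j\sim\Norm(0,\Delta_j)$. The $\Gv_j$ satisfy the hypotheses of Proposition~\ref{prop}, and the $\xi_j-\Gv_j$ are martingale differences. By~\eqref{eq-yy}, Lemma~\ref{lm-clt},~\eqref{eq-sample} and the Powers--St{\o}rmer inequality,
\begin{equation}
\label{eq-couple}
\E\Big\|\sum_j(\xi_j-\Gv_j)\Big\|^2=\sum_j\E\|\xi_j-\Gv_j\|^2=n\,O\left(\frac1{\Lambda^2}+\frac J{tN^{1/5}}+\frac J{t\sqrt a}+\frac aN\right).
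\end{equation}

{\em Step 5: Conclusion.} Node $i_1$ is uniform, and everything it knows is $\Gc_J$-measurable. Also, $\sum_j\xi_j$ is the conditional mean of $N^{-1/2}\sum_{i\notin A}\Xv_i$ given $\Fc_J\vee\Gc_0$. By orthogonality and conditional independence,
\[
n\delta'\ge\frac1N\E\sum_{i\notin A}\tr K_{iJ}+\mmse\Big(\sum_j\xi_j\Big|\Gc_J\Big).
\]
The last term is at most $n$. So by~\eqref{eq-couple}, the right side differs negligibly from $\E\tr\bar K+\mmse(\sum_j\Gv_j|\Gc_J)$.

By~\eqref{eq-up}, $2nR_\uparrow+\lambda\E\tr\bar K\ge\E\tr\ell_\lambda(\bar K)-2n/\Lambda$. The function $\tr\ell_\lambda$ is Lipschitz in trace norm. By~\eqref{eq-K} and~\eqref{eq-sample}, we may replace its argument by $I-\sum_j\Delta_j$ at negligible cost. Hence, up to a negligible quantity, $n(2R_\uparrow+2R_\downarrow+\lambda\delta')$ is at least the left side of~\eqref{eq-prop}. Letting $m\to\infty$ and then $\Lambda\to\infty$ proves~\eqref{eq-goal}.

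For $J=1$, bound the left side of~\eqref{eq-prop} by the Gaussian rate distortion theorem, conditionally on $\Gc_0$. An eigenvalue $x$ of $\Delta_1$ contributes at least $\min_{s\le x}\{\log(x/s)+\lambda s\}+\ell_\lambda(1-x)$. For $\lambda>1$, this is nondecreasing in $x\ge1-1/\lambda$. So by~\eqref{eq-one} it is at least $\min_\delta\{2r_{\rm G}(\delta)+\lambda\delta\}$. All slopes of $2r_{\rm G}$ on $(0,1)$ are below $-1$, and convex duality gives the second claim.
\end{IEEEproof}

\section{Gaussian Protocols}
\label{sec-gauss}

The next bound places no restriction on the graph, the number of rounds or the feedback.

\medskip
\begin{theorem}
\label{thm-gauss}
For every network with $m$ nodes,
\[
R^*_{\rm G}(\delta/m)\ge r_{\rm G}\left(\delta+\frac2m\right)-\frac{\log(1+m)}m.
\]
\end{theorem}
\medskip

\begin{IEEEproof}
The bound is convex in $\delta$, so we may ignore time sharing. We may also assume $\delta+2/m<1$. Let $X=(X_1,\ldots,X_m)$ and $S=m^{-1/2}\sum_iX_i$. Let $M$ be the list of all descriptions, and let $M_{(i)}$ consist of those that node $i$ originates or acquires. For any set of descriptions, let $\tilde h$ be their (conditional) differential entropy minus the sum of the corresponding $h(Z_t)$. The chain rule gives $mR=\sum_i\tilde h(M_{(i)}|X_i)$ and $\tilde h(M)=I(X;M)$.

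By factorization of the joint density, the sources are independent given any initial segment $M^t$. Likewise, $X_i$ is independent of the other sources given $M_{(i)}$. Let $k=m^{-1}\sum_i\Var(X_i|M)=\Var(S|M)$. Let $Y$ be $\E(S|M)$ plus independent $\Norm(0,1/m)$ noise.

Suppose that $M_t$ lowers the conditional variance of its originator's source from $v$ to $v'\le1$. It then lowers that of $Y$ by $(v-v')/m$, to a value of at least $1/m$. Hence
\[
\tilde h(M_t|M^{t-1},Y)\ge\frac12\log\frac v{v'}-\frac12\log(1+v-v')\ge0.
\]
Each description belongs to at least two of the $M_{(i)}$. So the chain rule gives $\sum_i\tilde h(M_{(i)}|Y)\ge2\tilde h(M|Y)=2I(X;M)-2I(Y;M)$. Since $\sum_iI(X_i;M_{(i)})\le I(X;M)$,
\[
mR\ge I(X;M)+\sum_iI(Y;M_{(i)})-2I(Y;M).
\]

Here $I(X;M)\ge\frac m2\log(1/k)$ and $2I(Y;M)\le\log(1+m)$. Also $\Var(Y)\ge1-k$. If node $i$ estimates $S$ with error $\delta_i$, then $\Var(S|M_{(i)})\le\delta_i+1/m$, and so $\Var(Y|M_{(i)})\le\delta_i+2/m-k$. By Jensen's inequality,
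\[
R\ge\frac12\log\frac{1-k}{k(\delta+2/m-k)}-\frac{\log(1+m)}m.
\]
Now apply~\eqref{eq-one}.
\end{IEEEproof}
\medskip

Combining the three theorems with Lemma~\ref{lm-calc} gives the following.

\medskip
\begin{corollary}
\label{cor}
For every $0<\delta<1$ and all sufficiently large $m$, every network with a spanning star satisfies
\[
R^*(\delta/m)\le r(\delta)<\min\left\{R^*_{\rm G}(\delta/m),\,R_1^*(\delta/m)\right\}.
\]
\end{corollary}

\section{Conclusion}

We found the large network rate distortion function of centralized averaging with common feedback. Although the sources are independent and Gaussian and the target is linear, attaining it requires interaction and codes that do not come from Gaussian test channels.

Several questions remain. (i) Does the unrestricted $R^*(\delta/m)$ of a complete graph also converge to $r(\delta)$? The proof of Theorem~\ref{thm-main} relies on common feedback in Step~3. (ii) Can the condition $J=o(m^{1/5})$ be removed? Proposition~\ref{prop} does not need it. (iii) What is the smallest network on which Gaussian codes are suboptimal?

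\appendix[Proofs of Lemmas~\ref{lm-pick} and~\ref{lm-clt}]

\begin{IEEEproof}[Proof of Lemma~\ref{lm-pick}]
Extend $p=e^\theta\cos\theta$ and $c=p+e^\theta/\sin\theta$ to the rectangle
\[
\Omega=\{\theta=a-\mathrm ib:\ -\pi/2<a<\pi/4,\ 0<b<b_0\},\qquad\sinh b_0=1.
\]
Put $A=\cos b\sinh b$, $B=\sin b\cosh b$ and $T=\sin^2a+\sinh^2b$. Then $0<A<B$, and
\[
\operatorname{Im}p=e^a(A\sin a-B\cos a),\qquad
\operatorname{Im}c=\frac{e^a}T\left[(AT-B)\sin a-(BT-A)\cos a\right].
\]
Thus $\operatorname{Im}p<0$ in $\Omega$.

We claim that $\operatorname{Im}c\le0$ on $\partial\Omega\setminus\{0\}$. On the side $b=0$, $c$ is real. On the side $a=\pi/4$, the bracket is $(A-B)(T+1)/\sqrt2<0$. On the side $a=-\pi/2$, the claim reads $\tan b\le\sinh b\cosh b$. This holds because $\tan b\le b+\frac23b^3\le\sinh b\cosh b$ on $[0,1]$, and $b_0<1$.

On the side $b=b_0$, we have $T=1+\sin^2a$ and $B/A=\sqrt2\tan b_0\approx1.716$, which lies in $(3/2,2)$. There are three cases.
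\begin{itemize}
\item For $0\le a\le\pi/4$, we have $AT<B$ and $BT>A$.
\item For $-\pi/4\le a\le0$, we have $(B-AT)|\sin a|\le(B-A)\cos a\le(BT-A)\cos a$.
\item For $-\pi/2\le a\le-\pi/4$, we have $B-AT\le A\cos^2a$ and $BT-A\ge A$.
\end{itemize}
In each case the bracket is nonpositive, which proves the claim.

The only pole of $c$ in $\bar\Omega$ is at $0$, where $c=1/\theta+O(1)$. By the claim and the argument principle, the number of solutions of $c(\theta)=w$ in $\Omega$ is constant for $\operatorname{Im}w>0$. It equals one for large $|w|$. So $c$ has an analytic inverse from the upper half-plane into $\Omega$. This inverse continues the real one, because $dc/d\theta<0$ on $(0,\pi/4)$.

It follows that $f'=1-1/p$ extends to an analytic map of the upper half-plane into the lower one. It is analytic at infinity, with $f'(w)=1/w+O(w^{-2})$. By Nevanlinna's theorem~\cite{Akh}, such a map equals $\int(w-y)^{-1}d\rho(y)$ for a probability measure $\rho$. By Stieltjes inversion, $\rho$ vanishes on the intervals where $f'$ is real and analytic. These include $(c_{\min},\infty)$ and a neighborhood of infinity.
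\end{IEEEproof}
\medskip

\begin{IEEEproof}[Proof of Lemma~\ref{lm-clt}]
Let $\Yv$ take the values $\mathbf y_l$ with probabilities $\pi_l>0$. Put $\psi(\mathbf z)=\log\sum_l\pi_l\exp(\sqrt t\,\mathbf y_l^T\mathbf z-a_l)$. Choose the $a_l$ to minimize $\E\psi(\Zv)+\sum_l\pi_la_l$, which is convex and is coercive modulo common shifts. By stationarity,
\[
\Pr(\Yv=\mathbf y_l|\Zv=\mathbf z)=\pi_l\exp\left(\sqrt t\,\mathbf y_l^T\mathbf z-a_l-\psi(\mathbf z)\right)
\]
defines a coupling of $\Yv$ with $\Zv\sim\Norm(0,I)$.

Given $\Yv$, the density of $\Zv$ is proportional to $\exp(-\|\mathbf z\|^2/2+\sqrt t\,\Yv^T\mathbf z-\psi(\mathbf z))$. Here $\psi$ is convex and $\nabla\psi(\Zv)=\sqrt t\E(\Yv|\Zv)$. The gradient of this density integrates to zero, so $\E(\Zv|\Yv)=\sqrt t\,\Yv'$. Hence $\Cov(\Yv')\preceq I/t$.

The operator $\E(\E(\cdot|\Zv)|\Yv)$ is a positive semidefinite contraction on the square integrable functions of $\Yv$. This gives $\E\|\Yv'\|^2\le\E\|\Yv\|^2$. Jensen's inequality gives $\psi\ge-\sum_l\pi_la_l$. Therefore $I(\Yv;\Zv)\le\sqrt t\E\Yv^T\Zv=t\E\Yv^T\Yv'\le t\E\|\Yv\|^2$.

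For the last claim we use Caffarelli's theorem~\cite{Caf}: a law with a log-concave density relative to $\Norm(0,I)$ is the image of $\Norm(0,I)$ under a 1-Lipschitz map. Apply it to the law of $\Zv_i$ given $\Yv_i$. It\^o's formula for the heat extension of this map gives
\[
\Zv_i-\sqrt t\,\Yv_i'=\int_0^1\Gamma_i(u)\,d\mathbf B_i(u),\qquad\Gamma_i\Gamma_i^T\preceq I,
\]
where the $\mathbf B_i$ are independent Brownian motions, independent of the $\Yv_i$.

Consider a block of at most $b$ indices, and let $Q=\sum\Gamma_i\Gamma_i^T$ over the block. The sum of its integrals can be written as $\int Q^{1/2}d\mathbf B$. Here $\mathbf B$ is a Brownian motion for a filtration that contains the $\Yv_i$ at time zero. So $\int(\E Q)^{1/2}d\mathbf B$ is Gaussian and independent of the $\Yv_i$, with covariance $M=\sum(I-t\Cov(\Yv_i'))\preceq bI$. By It\^o's isometry, the Powers--St{\o}rmer inequality and independence, the mean squared difference between the two integrals is at most
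\[
\int_0^1\E\|Q-\E Q\|_1\,du\le\sqrt n\cdot\sqrt{bn}.
\]

Let $\mathbf V=\sqrt t\sum\Yv_i'$ over the block. Since $\sum\Zv_i\sim\Norm(0,\Cov(\mathbf V)+M)$, adding independent $\Norm(0,bI-M)$ noise gives
\[
\Wc_2\left(\mathbf V+\Gv,\ \Norm(0,\Cov(\mathbf V)+bI)\right)\le\sqrt n\,b^{1/4},
\]
where $\Gv\sim\Norm(0,bI)$ is independent of $\mathbf V$.

Now split $[1:N]$ into $\lceil N/b\rceil$ blocks and add a single copy of $\Gv$ to $\sqrt t\sum_i\Yv'_i$. Replace the block sums by Gaussians of the same covariance, one at a time, and then remove $\Gv$. By the triangle inequality, the total cost in $\Wc_2$ is at most $\sqrt n\,(\lceil N/b\rceil b^{1/4}+2\sqrt b)$. For $b=\lceil N^{4/5}\rceil$, this is $O(\sqrt n\,N^{2/5})$.
\end{IEEEproof}

\end{document}
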